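\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\uA}{\underline{A}}
\newcommand{\uJ}{\underline{J}}
\newcommand{\Ler}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent$\bullet$\quad\textbf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
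\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A short proof of global regularity for Maxwell-Klein-Gordon]
{A short proof of global regularity for the Maxwell-Klein-Gordon equation
with small critical norm in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodnianski and Tao proved global regularity for the Maxwell-Klein-Gordon
equations in the Coulomb gauge, in dimensions $n\ge 6$, for data that are small
in $\dot H^{n/2-1}\times\dot H^{n/2-2}$. We give a short, self-contained proof.
We use their distorted plane waves, but leave the phase untruncated and measure
its dependence on the direction in a Sobolev algebra on the sphere. The $L^2$
bound for the parametrix then comes from a telescoping sum, and its decay comes
directly from the decay of free waves. The proof needs neither a stationary
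phase analysis of the distorted waves nor a local well-posedness theory.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $n\ge 6$, and give $\R^{1+n}$ the metric
$\mathrm{diag}(-1,1,\dots,1)$, so that $\Box=-\partial_t^2+\Delta$. The unknowns
of the Maxwell-Klein-Gordon system are a complex scalar field $\phi$ and a real
one-form $A=(A_0,\uA)$, where $\uA=(A_1,\dots,A_n)$. They determine covariant
derivatives and a current $J=(J_0,\uJ)$ by
\[
D_\alpha:=\partial_\alpha+iA_\alpha,\qquad
J_\alpha:=\im(\phi\overline{D_\alpha\phi}).
\]
Let $\Ler:=1-\nabla\Delta^{-1}\dv$ be the Leray projection. In the Coulomb gauge
the system reads
\begin{equation}\label{mkg}\tag{MKG-CG}
\begin{gathered}
D^\alpha D_\alpha\phi=0,\qquad \Box\uA=-\Ler\uJ,\qquad \dv\uA=0,\\
\Delta A_0=-J_0,\qquad \nabla\partial_tA_0=-(1-\Ler)\uJ.
\end{gathered}
\end{equation}
Put $\Phi:=(A,\phi)$ and $\Phi[t]:=(\Phi(t),\partial_t\Phi(t))$. Initial data
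$\Phi[0]$ are \emph{compatible} if $\dv\uA[0]=0$ and the two equations for $A_0$
hold at $t=0$. The symmetry $\Phi\mapsto\lambda\Phi(\lambda t,\lambda x)$
preserves the $\dot H^{s_c}\times\dot H^{s_c-1}$ norm of the data, where
\[
s_c:=\frac n2-1\ge 2.
\]

In three dimensions, global regularity is due to Eardley and Moncrief \cite{EM},
and global well-posedness for finite energy to Klainerman and Machedon
\cite{KM}. Local well-posedness for all exponents above the critical one was
proved by Machedon and Sterbenz \cite{MS} in three dimensions and by Selberg
\cite{Sel} in four. In high dimensions Sterbenz \cite{Ster} treated data that
are small in a critical Besov space. The first result for the critical Sobolev
norm is the following theorem of Rodnianski and Tao \cite{RT}, and our purpose
is to give a simpler proof of it.

\begin{theorem}\label{main}
For each $n\ge6$ there is $\eps_0>0$ with the following property. Let $s>s_c$,
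and let $\Phi[0]\in H^s\times H^{s-1}$ be compatible data with
\[
\|\Phi[0]\|_{\dot H^{s_c}\times\dot H^{s_c-1}}\le\eps_0 .
\]
Then \eqref{mkg} has a global solution with these data such that
$\Phi[\cdot]\in C(\R;H^s\times H^{s-1})$. On every compact interval $I\ni0$ it
is the unique solution with
$\Phi[\cdot]\in C(I;H^s\times H^{s-1})\cap\bS^{s_c}$.
\end{theorem}

Here $\bS^{s_c}$ is a critical Strichartz space, defined in Section
\ref{sec:spaces}. When $s>(n-1)/2$ it contains $C(I;H^s\times H^{s-1})$, by
Bernstein's inequality.

The obstacle to a direct iteration is the term $2i\uA\cdot\nabla\phi$ in the
equation for $\phi$, when $\uA$ has much lower frequency than $\phi$. As in
\cite{RT}, we keep this term in the linear operator and prove Strichartz
estimates by superposing distorted plane waves
\begin{equation}\label{intro-phase}
e^{i\Psi(t,x,\omega)}e^{i(x\cdot\xi\pm t|\xi|)},\qquad
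\Psi=\Delta_{\omega^\perp}^{-1}(\omega\cdot\nabla\pm\partial_t)(\omega\cdot B).
\end{equation}
Here $|\xi|\sim1$, $\omega=\xi/|\xi|$,
$\Delta_{\omega^\perp}=\Delta-(\omega\cdot\nabla)^2$, and $B$ is the low
frequency part of $\uA$. This phase appears in \cite[\S8]{RT}, where it is set
aside because it is not smooth in $\omega$. It is replaced there by an angular
truncation, whose aperture has to be balanced against the error it creates. The
$L^2$ and dispersive bounds are then proved by splitting the phase into a smooth
part and a small part and integrating by parts, in several regions
\cite[\S\S11--12]{RT}.

That parametrix has since been adapted to Yang-Mills fields \cite{KS,KT} and to
the Maxwell-Dirac system \cite{GO}. Krieger, Sterbenz and Tataru \cite{KST}
combined it with $X^{s,b}$ and null frame spaces to treat small energy data in
four dimensions, and they note that their analysis extends to higher dimensions.
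For large energy see \cite{KL,OT}. These works address harder problems and add
to the machinery of \cite{RT}. We know of no earlier proof of Theorem \ref{main}
that is simpler than the original.

Our observation is that the phase \eqref{intro-phase} is smooth enough as it
stands. If $B$ has size $\eps$, then at every point $(t,x)$ each dyadic piece of
$\Psi$ has norm $O(\eps)$ in the algebra $H^{(n+1)/2}(\Sph)$. These bounds
cannot be summed over the pieces. But between two points at distance $L$ only
$O(\log L)$ pieces vary appreciably, and exponentiating those costs only
$L^{C\eps}$. Both the $L^2$ bound and the Strichartz estimate have a power of
$L$ to spare, so each has a proof of about half a page (Propositions
\ref{prop:unitary} and \ref{prop:decay}). The truncation and its error term
disappear. The only stationary phase estimate that remains is the one for free
waves.

There are three smaller simplifications. The calculus of decomposable functions
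in \cite[\S9]{RT} is replaced by one application of Cauchy-Schwarz (Lemma
\ref{lem:amp}). We write the equation for $\phi$ as a first order system for
$(\phi,D_0\phi)$, which removes $\partial_tA_0$ from the iteration and makes it
unnecessary to localize $\Box\uA$ in time frequency. Finally, we construct the
solution globally by a contraction, so no local theory is invoked. Beyond
textbook facts on Sobolev spaces and Littlewood-Paley projections, we quote only
the free estimates \eqref{free-decay} and \eqref{free-str}. We make no claim
about dimensions $4$ and $5$.

Several ideas are borrowed. Besides the overall strategy and
\eqref{intro-phase}, we take from \cite{RT} the $\ell^1$ bound for $\Box\uA$ and
the angular gain from the Coulomb gauge, and the proof of Lemma \ref{lem:Q}
adapts the computations in \cite[\S10]{RT}. Stefanov \cite{Stef}, motivated in
part by \cite{RT}, bounded pseudodifferential operators by Sobolev-type norms of
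the symbol in $\xi$, or in $\omega$, and used the algebra property to
exponentiate symbols. We use, and reprove, simple forms of those bounds. They
do not by themselves control $e^{i\Psi}$, since the size of $\Psi$ is not
controlled by the critical norm. Expanding a symbol in a basis on the sphere
goes back to Calder\'on and Zygmund \cite{CZ}, and the null structure of
$\Ler\uJ$ to \cite{KM}. Combining bounds in a strong norm with contraction in a
weak one is a classical device (see \cite{Kato}); Shatah and Struwe \cite{SS}
estimated differences of critical wave maps in the energy norm.

Sections \ref{sec:notation} and \ref{sec:spaces} contain notation and product
estimates. In Section \ref{sec:cov} we state the covariant Strichartz estimate
and deduce Theorem \ref{main} from it. Section \ref{sec:reduction} reduces that
estimate to a parametrix at unit frequency, which is built in Sections
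\ref{sec:phase}--\ref{sec:accuracy}.

\section{Notation}\label{sec:notation}

The letter $C$, and the constants implicit in $\les$ and $O(\cdot)$, depend only
on $n$ and on fixed cutoff functions. We set $\delta:=1/(4n+8)$, and $\eps>0$
will be sufficiently small depending on $n$. We write $\nabla$ for the spatial
gradient, $\jb x:=(1+|x|^2)^{1/2}$, and
$\hat f(\xi):=\int e^{-ix\cdot\xi}f(x)\,dx$. Fourier supports always refer to
the space variables. Time ranges over an interval $I\ni0$, possibly unbounded,
on which no constant depends, and $L^qL^p$ means $L^q_t(I;L^p_x)$.

Let $P_{\le k}$ be the usual Littlewood-Paley multipliers, with smooth radial
symbols equal to $1$ for $|\xi|\le2^k$ and to $0$ for $|\xi|\ge2^{k+1}$. Then
$P_k:=P_{\le k}-P_{\le k-1}$ has symbol $\chi(2^{-k}\xi)$, with $\chi$ supported
in $\frac12\le|\xi|\le2$. We abbreviate $f_k:=P_kf$ and $f_{\le k}:=P_{\le k}f$.
Bernstein's inequality says that
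$\|f\|_{q_2}\les V^{1/q_1-1/q_2}\|f\|_{q_1}$ for $q_1\le q_2$ whenever $\hat f$
is supported in a rectangular box of volume $V$.

We fix two exponents $r$ and $p$ by
\[
\frac1r:=\frac12-\frac5{4n},\qquad \frac1p:=\frac5{4n}.
\]
Since $n\ge6$, they satisfy
\begin{equation}\label{exponents}
2<r<4<p,\qquad \frac1r+\frac1p=\frac12,\qquad
\frac{n-1}2\Big(1-\frac2r\Big)\ge\frac{25}{24}.
\end{equation}

We use two classical estimates for free waves; see \cite{GV,KeT}. If
$\zeta\in C_c^\infty(\R^n\setminus\{0\})$ and
$\hat G_t=\zeta e^{\pm it|\xi|}$, then
\begin{equation}\label{free-decay}
|G_t(x)|\les(1+|t|+|x|)^{-(n-1)/2}.
\end{equation}
If $\hat f$ is supported in $|\xi|\sim1$, then we have the non-endpoint
Strichartz estimate
\begin{equation}\label{free-str}
\|e^{\pm it|\nabla|}f\|_{L^2L^r}\les\|f\|_2 .
\end{equation}

\section{Function spaces and products}\label{sec:spaces}

For $\sigma\le s_c$ we measure waves, products of waves, and forcing terms,
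respectively, by
\begin{align*}
\|f\|_{S^\sigma}&:=\big\|2^{\sigma k}\big(\|f_k\|_{L^\infty L^2}
   +2^{-3k/4}\|f_k\|_{L^2L^r}\big)\big\|_{\ell^2_k},\\
\|f\|_{E^\sigma}&:=\big\|2^{\sigma k}\big(\|f_k\|_{L^\infty L^2}
   +2^{k/2}\|f_k\|_{L^2L^2}\big)\big\|_{\ell^2_k},\\
\|f\|_{N^\sigma}&:=\big\|2^{\sigma k}\|f_k\|_{L^1L^2}\big\|_{\ell^2_k}.
\end{align*}
The space $N_1^\sigma\subset N^\sigma$ is defined with $\ell^1$ in place of
$\ell^2$. It is understood that $f=\sum_kf_k$; the series converges in
distributions because $\sigma<n/2$. In $S^\sigma$ and $E^\sigma$ we also require
$f_k\in C(I;L^2)$. By Bernstein's inequality and dominated convergence,
\[
E^\sigma\subset S^\sigma\subset C(I;\dot H^\sigma).
\]
For pairs of functions we use
\[
\bD^\sigma:=\dot H^\sigma\times\dot H^{\sigma-1},\qquad
\bS^\sigma:=S^\sigma\times S^{\sigma-1},\qquad
\bN^\sigma:=N^\sigma\times N^{\sigma-1}.
\]

To carry additional regularity along, we fix $\tau\in[0,2]$ and set
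$w_k:=\max(1,2^{\tau k})$. A star, as in $S^\sigma_*$ or $\bD^\sigma_*$, means
that the dyadic weight $2^{\sigma k}$ is replaced by $2^{\sigma k}w_k$. From
\eqref{free-str}, scaling and Duhamel's formula we get, with or without stars,
\begin{equation}\label{free-inhom}
\|f[\cdot]\|_{\bS^\sigma}\les\|f[0]\|_{\bD^\sigma}+\|\Box f\|_{N^{\sigma-1}}.
\end{equation}

All the nonlinear estimates come from the next lemma, in which $f$ is the factor
of lower frequency.

\begin{lemma}\label{lem:prod}
Let $0\le a,b\le s_c$ and $a+b\ge2$. Let $\Pi=\sum f_jg_k$, where the sum is
over any set of pairs $(j,k)$ with $j\le k+10$. Then
\begin{align}
\|\Pi\|_{N_1^{a+b-s_c}}&\les\|f\|_{S^a}\|g\|_{S^b}
   &&\text{if }a\le s_c-1,\label{p1}\\
\|\Pi\|_{N_1^{a+b-s_c}}&\les\|f\|_{S^a}\|g\|_{E^b},\label{p2}\\
\|\Pi\|_{E^{a+b-s_c-1}}&\les\|f\|_{S^a}\|g\|_{S^b},\label{p3}\\
\|\Delta^{-1}\Pi\|_{L^1L^\infty}&\les\|f\|_{S^a}\|g\|_{S^b}
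   &&\text{if }a+b=2s_c-1.\label{p4}
\end{align}
The first three estimates also hold with stars on all the norms.
\end{lemma}

By symmetry, \eqref{p3} and \eqref{p4} hold for the full product $fg$. The proof
allows $(f_j)$ to be any sequence with Fourier supports in
$2^{j-2}\le|\xi|\le2^{j+2}$, with $\|f\|_{S^a}$ computed from that sequence.

\begin{proof}
Let $c_j$ and $d_k$ be the terms of the $\ell^2$ sequences that define the norms
of $f$ and $g$. We claim that $P_m(f_jg_k)$, which vanishes unless
$m\le k+O(1)$, contributes
\[
O\big(2^{-|j-k|/4}\,2^{-|m-k|/4}\,c_jd_k\big)
\]
to each left-hand side. The lemma follows from this by summing in $m$ and using
Cauchy-Schwarz in $j,k$. The starred version follows as well, since
$w_m\les w_k$ and $w_j\ge1$.

The four estimates are scale invariant, so we may take $k=0$ and $c_j=d_0=1$.
Suppose first that $j<-10$, so that $m=O(1)$. Bernstein's inequality gives
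\begin{equation}\label{bern}
\|f_j\|_{L^2L^p}\les2^{(s_c-\frac34-a)j},\qquad
\|f_j\|_{L^2L^\infty}+\|f_j\|_{L^\infty L^\infty}\les2^{(s_c+\frac12-a)j}.
\end{equation}
The claim now follows from H\"older's inequality. We use $L^2L^p\times L^2L^r$
for \eqref{p1}, $L^2L^\infty\times L^2L^2$ for \eqref{p2},
$L^qL^\infty\times L^\infty L^2$ with $q=2,\infty$ for \eqref{p3}, and
$L^2L^\infty\times L^2L^\infty$ for \eqref{p4}.

Suppose next that $|j|\le10$. Then $f_jg_0$ has norm $O(1)$ in $L^1L^{r/2}$ and
in $L^\infty L^1$. Since $r/2<2$, Bernstein's inequality shows that
$h:=P_m(f_jg_0)$ obeys
\[
\|h\|_{L^1L^2}\les2^{(s_c-\frac32)m},\qquad
\|h\|_{L^\infty L^2}\les2^{(s_c+1)m},\qquad
\|h\|_{L^1L^\infty}\les2^{(2s_c-\frac12)m}.
\]
The first two give $\|h\|_{L^2L^2}\les2^{(s_c-\frac14)m}$. In each case the
contribution of $h$ is therefore $O(2^{(a+b-\frac32)m})=O(2^{m/2})$.
\end{proof}

\section{The covariant Strichartz estimate}\label{sec:cov}

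For a vector field $B$, we write the operator $\Box+2iB\cdot\nabla$ as a first
order system:
\[
\cL_B(u,v):=\big(\partial_tu-v,\ \partial_tv-\Delta u-2iB\cdot\nabla u\big).
\]
Theorem \ref{main} rests on the following linear result.

\begin{proposition}[Covariant Strichartz estimate]\label{prop:cov}
Let $B$ be a real, divergence-free vector field on $I\times\R^n$ with
$B[\cdot]\in\bS^1$ and
\[
\|B[\cdot]\|_{\bS^{s_c}_*}+\|\Box B\|_{N_1^{s_c-1}}\le\eps .
\]
For $\bff\in\bD^1$ and $F\in\bN^1$, the problem $\cL_B\bu=F$, $\bu(0)=\bff$ has
exactly one solution $\bu\in\bS^1$, and
\[
\|\bu\|_{\bS^1}\les\|\bff\|_{\bD^1}+\|F\|_{\bN^1},\qquad
\|\bu\|_{\bS^{s_c}_*}\les\|\bff\|_{\bD^{s_c}_*}+\|F\|_{\bN^{s_c}_*}.
\]
\end{proposition}

In this section we take the proposition for granted and prove Theorem
\ref{main}, with $\eps_0:=\eps^2$.

\step{The reduced system.}
Our unknown is $U=(\uA,\phi,v)$, where $v$ will be $D_0\phi$. Given $U$, define
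\begin{equation}\label{A0}
A_0:=-\Delta^{-1}\im(\phi\bar v).
\end{equation}
For divergence-free $\uA$, the two wave equations in \eqref{mkg} become
\begin{equation}\label{reduced}
\Box\uA=\cM(U),\qquad \cL_{\uA}(\phi,v)=\cF(U),
\end{equation}
where
\[
\cM(U):=-\Ler\big(\im(\phi\overline{\nabla\phi})-\uA|\phi|^2\big),\qquad
\cF(U):=\big(-iA_0\phi,\ -iA_0v-|\uA|^2\phi\big).
\]
We use a weak norm and a strong norm,
\[
\|U\|_{(1)}:=\|\uA[\cdot]\|_{\bS^1}+\|(\phi,v)\|_{\bS^1},\qquad
\|U\|_*:=\|\uA[\cdot]\|_{\bS_*^{s_c}}+\|(\phi,v)\|_{\bS_*^{s_c}} .
\]

\begin{lemma}\label{lem:nonlin}
If $\|U\|_*\le\eps$ and $\|U'\|_*\le\eps$, then
\begin{align}
\|\cM(U)\|_{N_{1,*}^{s_c-1}}+\|\cF(U)\|_{\bN_*^{s_c}}&\les\eps^2,\label{n1}\\
\|\cM(U)-\cM(U')\|_{N^0}+\|\cF(U)-\cF(U')\|_{\bN^1}
   &\les\eps\|U-U'\|_{(1)}.\label{n2}
\end{align}
\end{lemma}

\begin{proof}
Every term of $\cM$ and $\cF$ is a bilinear or trilinear expression in $U$. Say
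that an argument is \emph{at level $\sigma$} if it is measured in $S^\sigma$
(for $\uA$ and $\phi$) or in $S^{\sigma-1}$ (for $v$). Let $\sigma\in\{1,s_c\}$.
It suffices to bound the terms of $\cM$ in $N_1^{\sigma-1}$, and those of $\cF$
in $\bN^\sigma$, when one argument is at level $\sigma$ and the others are at
level $s_c$. When $\sigma=s_c$, stars may be added throughout.

The quadratic term has the form $\Ler(f\nabla g)$. As $\Ler$ annihilates
gradients, $\Ler(f_j\nabla g_k)=-\Ler(g_k\nabla f_j)$. We can thus always place
the derivative on the factor of lower frequency, and then \eqref{p1} applies.

The cubic terms without $A_0$ have the form $fgh$ with $f\in S^\sigma$ and
$g,h\in S^{s_c}$. By \eqref{p3}, $gh\in E^{s_c-1}$. We obtain
$f(gh)\in N_1^{\sigma-1}$ from \eqref{p2} where $f$ has the lower frequency, and
from \eqref{p1} where $gh$ does.

It remains to treat $A_0f$, where $f$ is $\phi$ or $v$. Suppose both arguments
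of $A_0$ are at level $s_c$. Then $A_0\in E^{s_c}\cap L^1L^\infty$ by \eqref{p3}
and \eqref{p4}, and we must show that $A_0f\in N^a$ when $f\in S^a$ and
$0\le a\le s_c$. For $\sum_k(A_0)_{\le k-4}f_k$ this follows from H\"older's
inequality $L^1L^\infty\times L^\infty L^2$, since the $k$th term has frequency
$\sim2^k$. The rest of the product is covered by \eqref{p2}. Suppose instead
that one argument of $A_0$ is at level $1$. Then $A_0\in E^1$ by \eqref{p3}, and
$f\in S^a$ with $a\in\{s_c,s_c-1\}$. The required bound in $N^{a+1-s_c}$ follows
from \eqref{p2} where $f$ has the lower frequency, and from \eqref{p1} where
$A_0$ does, because $1\le s_c-1$.
\end{proof}

\step{The contraction.}
Take $I=\R$ and $\tau:=\min(s-s_c,2)$. Rescaling by $\lambda$ multiplies the
$\dot H^{s_c+\tau}\times\dot H^{s_c+\tau-1}$ norm of the data by $\lambda^\tau$,
so we may assume that $\|\Phi[0]\|_{\bD_*^{s_c}}\les\eps^2$. From the given data
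form $v(0):=\partial_t\phi(0)+iA_0(0)\phi(0)$. By \eqref{p3}, applied to free
waves with these data, $(\phi(0),v(0))$ belongs to $\bD^1$ and has norm
$O(\eps^2)$ in $\bD^{s_c}_*$.

Let $\cX$ be the set of those $U$ for which $\uA$ is real and divergence-free,
and
\[
\|U\|_{\cX}:=\|U\|_{(1)}+\|\Box\uA\|_{N^0}<\infty,\qquad
\|U\|_*+\|\Box\uA\|_{N_1^{s_c-1}}\le\eps .
\]
It contains $0$, and by Fatou's lemma for the dyadic sums it is complete in the
metric $\|U-U'\|_\cX$. For $U\in\cX$, let
$\tilde U=(\tilde{\uA},\tilde\phi,\tilde v)$ solve
\[
\Box\tilde{\uA}=\cM(U),\qquad \cL_{\uA}(\tilde\phi,\tilde v)=\cF(U)
\]
with the data $\uA[0]$ and $(\phi(0),v(0))$. By \eqref{free-inhom}, Proposition
\ref{prop:cov} and \eqref{n1},
\begin{equation}\label{selfmap}
\|\tilde U\|_*+\|\Box\tilde{\uA}\|_{N_1^{s_c-1}}\les\eps^2 .
\end{equation}
Using \eqref{n2} with $U'=0$, we find in the same way that $\|\tilde U\|_\cX$ is
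finite. Hence $\tilde U\in\cX$. For two elements $U,U'$ of $\cX$ we have
\[
\cL_{\uA}(\tilde\phi-\tilde\phi',\tilde v-\tilde v')
=\cF(U)-\cF(U')+\big(0,\ 2i(\uA-\uA')\cdot\nabla\tilde\phi'\big).
\]
Two applications of \eqref{p1} give $S^1\cdot S^{s_c-1}\subset N^0$, so the last
term has norm $O(\eps\|U-U'\|_{(1)})$ in $\bN^1$. Together with \eqref{n2},
\eqref{free-inhom} and Proposition \ref{prop:cov}, this yields
\begin{equation}\label{contraction}
\|\tilde U-\tilde U'\|_\cX\les\eps\|U-U'\|_\cX .
\end{equation}
So there is a fixed point $U$. It is a global solution of \eqref{reduced}, and
$\|U\|_*\les\eps^2$.

\step{Return to the full system.}
Define $A_0$ by \eqref{A0}. Then \eqref{reduced} says that $v=D_0\phi$ and that
all the equations of \eqref{mkg} hold, except possibly the last. By \eqref{p3},
\[
A_0\in E^1\cap E_*^{s_c},\qquad
\partial_t\phi,\ D_\alpha\phi\in S^0\cap S_*^{s_c-1},\qquad
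J\in E^{-1}\cap E_*^{s_c-2}.
\]
Since $\phi(0)\in L^2$, it follows that $\phi[\cdot]\in C(\R;H^1\times L^2)$.
Also $A\in L^\infty L^n$ by Sobolev embedding. Hence the weak form
$\iint D^\alpha\phi\,\overline{D_\alpha z}=0$ of the equation extends by density
to all compactly supported $z\in H^1(\R^{1+n})$. Take $z=g\phi$ with $g$ a real
test function. The imaginary part of the resulting identity is the conservation
law $\partial_tJ_0=\dv\uJ$. Therefore
\[
\partial_tA_0=-\Delta^{-1}\dv\uJ\in E^0\cap E_*^{s_c-1},
\]
and this is the last equation of \eqref{mkg}. The compatibility conditions now
show that $A_0[0]$, and hence $\partial_t\phi(0)$, take the prescribed values.

We have shown that $\Phi[\cdot]\in\bS^1\cap\bS_*^{s_c}$, with
$\|\Phi[\cdot]\|_{\bS_*^{s_c}}\les\eps^2$. Since $\Phi(0)\in L^2$ and
$\partial_t\Phi\in C(\R;L^2)$, we conclude that
\begin{equation}\label{reg}
\Phi[\cdot]\in C(\R;H^\sigma\times H^{\sigma-1})
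\end{equation}
for $\sigma=s_c+\tau=\min(s,\frac n2+1)$.

\step{Higher regularity.}
Suppose that \eqref{reg} holds for some $\sigma$ with $n/2<\sigma<s$. We prove
it for $\sigma':=\min(\sigma+1,s)$; finitely many such steps reach $s$. Recall
that $H^\sigma\cdot H^\nu\subset H^\nu$ for $0\le\nu\le\sigma$. Thus
$J\in C(\R;H^{\sigma-1})$, and the elliptic equations give
$A_0[\cdot]\in C(\R;H^{\sigma+1}\times H^\sigma)$. Now regard
\[
\Box\phi=-2iA^\alpha\partial_\alpha\phi+(i\partial_tA_0+A^\alpha A_\alpha)\phi
\]
as a linear equation with coefficients in $C(\R;H^\sigma)$. For $\nu=\sigma$ and
$\nu=\sigma'$ the right-hand side is a bounded map from $H^\nu\times H^{\nu-1}$
to $H^{\nu-1}$, locally uniformly in time. By the energy inequality and Picard
iteration the equation is globally well-posed in both spaces, so
$\phi[\cdot]\in C(\R;H^{\sigma'}\times H^{\sigma'-1})$. Then
$\uJ\in C(\R;H^{\sigma'-1})$, and the energy inequality gives
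$\uA[\cdot]\in C(\R;H^{\sigma'}\times H^{\sigma'-1})$.

\step{Uniqueness.}
Here we take $\tau=0$. Let $\Phi'$ be a second solution on a compact interval
$I$, as in the theorem. The corresponding $U'$ solves \eqref{reduced}, and
$\|U'\|_*<\infty$ by \eqref{p3}. The equations show that the parts of
$\uA'[\cdot]$, $\phi'$ and $v'$ at frequencies $\les1$ lie in $C^1(I;L^2)$, so
$\|U'\|_{(1)}<\infty$ too.

Suppose $\Phi'[t_0]=\Phi[t_0]$. These data have norm $O(\eps^2)$ in $\bD^{s_c}$.
By dominated convergence, $\|U'\|_*\les\eps^2$ on a small neighbourhood of $t_0$
in $I$. By Lemma \ref{lem:nonlin}, $U$ and $U'$ both belong to the set $\cX$ for
that neighbourhood. Both are fixed points for the data at time $t_0$, so they
agree there by \eqref{contraction}. The set of times at which $\Phi'[t]=\Phi[t]$
is thus open and closed in $I$, and it contains $0$. This proves Theorem
\ref{main}.

\begin{remark}
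The restriction $\tau\le2$ serves only to make $\eps_0$ independent of $s$. If
$\eps_0$ may depend on $s$, one can take $\tau=s-s_c$. The step on higher
regularity is then unnecessary, and $\nabla_{t,x}\Phi$ is bounded in $H^{s-1}$
uniformly in time.
\end{remark}

\section{Reduction to a parametrix at unit frequency}\label{sec:reduction}

We shall derive Proposition \ref{prop:cov} from the following statement.

\begin{proposition}[Parametrix at unit frequency]\label{prop:par}
Let $B$ be real and divergence-free, with Fourier support in
$|\xi|\le\frac18$. Suppose that $B[\cdot]\in\bS^1$ and
\begin{equation}\label{B-small}
\|B[\cdot]\|_{\bS^{s_c}}+\|\Box B\|_{N_1^{s_c-1}}\les\eps .
\end{equation}
Let $\bff\in L^2$ and $F\in L^1L^2$ be pairs of functions with Fourier support
in $\frac12\le|\xi|\le2$, and put $K:=\|\bff\|_2+\|F\|_{L^1L^2}$. Then there is
a pair $\bu\in C(I;L^2)$, depending linearly on $(\bff,F)$ and with Fourier
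support in $\frac14\le|\xi|\le4$, such that
\[
\|\bu\|_{L^\infty L^2}+\|\bu\|_{L^2L^r}\les K,\qquad
\|\bu(0)-\bff\|_2+\|\cL_B\bu-F\|_{L^1L^2}\les\eps^\delta K.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
The hypothesis \eqref{B-small} is invariant under
$B\mapsto\lambda B(\lambda t,\lambda x)$ for dyadic $\lambda$. After rescaling,
we may therefore apply Proposition \ref{prop:par} to $B_{\le k-4}$, $\bff_k$ and
$F_k$. Call the result $\bu^{(k)}=(u^{(k)},v^{(k)})$, and put
$\bu=\mathcal R(\bff,F):=\sum_k\bu^{(k)}$. Square summation shows that $\bu$
obeys both bounds of Proposition \ref{prop:cov}. Moreover
\[
\cL_B\bu-F=\sum_k\big(\cL_{B_{\le k-4}}\bu^{(k)}-F_k\big)
-\Big(0,\ 2i\sum_k\sum_{j\ge k-3}B_j\cdot\nabla u^{(k)}\Big).
\]
The $k$th term of the first sum has frequency $\sim2^k$, so these terms can be
square summed, as can the errors in the data. In the double sum the derivative
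falls on the factor of lower frequency. We estimate it by \eqref{p1}, with
$b=s_c$ and $a=0$ or $a=s_c-1$, and gain a factor $\eps$ from $B$. Hence the
operator
\[
\mathcal E(\bff,F):=(\bu(0)-\bff,\ \cL_B\bu-F)
\]
is $O(\eps^\delta)$ both in the norm of $\bD^1\times\bN^1$ and in that of
$\bD_*^{s_c}\times\bN_*^{s_c}$. We invert $1+\mathcal E$ by a Neumann series,
and $\mathcal R(1+\mathcal E)^{-1}(\bff,F)$ is the desired solution.

For uniqueness, let $(u,v)\in\bS^1$ be a solution with zero data and zero
forcing. Then $v=\partial_tu$ and $u[\cdot]\in C(I;H^1\times L^2)$. Given
$t_1\in I$, the construction above with initial time $t_1$ provides a solution
$z$ of $(\Box+2iB\cdot\nabla)z=0$ in the same class with $z[t_1]=(0,u(t_1))$.
Since $B\in L^\infty L^n$ is real and divergence-free,
$\Delta+2iB\cdot\nabla$ is bounded and symmetric from $H^1$ to $H^{-1}$. So
$\int(\partial_tu\,\bar z-u\,\overline{\partial_tz})\,dx$ is constant in time.
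It equals $0$ at time $0$ and $-\|u(t_1)\|_2^2$ at time $t_1$. Thus $u=0$.
\end{proof}

It remains to prove Proposition \ref{prop:par}, and from now on $B$ is as in
that proposition. Summing \eqref{bern} over the dyadic pieces of $B$ and of
$\nabla B$, we find
\begin{equation}\label{B-str}
\|B\|_{L^2L^\infty}+\|\nabla B\|_{L^2L^p}\les\eps .
\end{equation}

\section{The phase correction}\label{sec:phase}

Functions of the direction $\omega$ will be measured in the Hilbert spaces
\[
\cH:=H^{\frac{n+1}2}(\Sph)\ \subset\ \cG:=H^{\frac n2-\frac14}(\Sph).
\]
Both exponents exceed $(n-1)/2$, so both spaces are algebras of continuous
functions. In particular, the exponential series gives
\begin{equation}\label{exp}
\|e^{ic}\|_\cH\les e^{C\|c\|_\cH}.
\end{equation}
If $\zeta\in C_c^\infty(\R^n\setminus\{0\})$, the map
$c\mapsto\zeta(\xi)c(\xi/|\xi|)$ is bounded from $H^m(\Sph)$ to $H^m(\R^n)$ for
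integers $m\ge0$, and hence by interpolation for all real $m\ge0$. By
Plancherel's theorem,
\begin{equation}\label{kernel}
\|\jb z^{\frac{n+1}2}\mu\|_{L^2_z}\les\|c\|_\cH
\qquad\text{if }\ \hat\mu(\xi)=\zeta(\xi)c(\xi/|\xi|).
\end{equation}

Let $V\in L^2$ be a divergence-free vector field with Fourier support in
$2^{k-1}\le|\eta|\le2^{k+1}$. We want to solve
$\Delta_{\omega^\perp}QV=\omega\cdot V$. Let
$\omega':=\omega-(\omega\cdot\eta)\eta/|\eta|^2$ be the component of $\omega$
orthogonal to $\eta$. The symbol of $\Delta_{\omega^\perp}$ is
$-|\eta|^2|\omega'|^2$, and $\omega\cdot\hat V=\omega'\cdot\hat V$ because $V$
is divergence-free. So we define
\[
QV(x,\omega):=-(2\pi)^{-n}\int e^{ix\cdot\eta}\,
\frac{\omega'\cdot\hat V(\eta)}{|\eta|^2|\omega'|^2}\,d\eta .
\]
The integral converges absolutely, as $|\omega'|^{-1}$ is square integrable on
the annulus. The operator $Q$ commutes with derivatives in $x$. Its symbol is
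real and even in $\eta$, so $QV$ is real when $V$ is.

\begin{lemma}\label{lem:Q}
For such $V$ we have
\[
\|QV\|_{L^\infty_x\cH}\les2^{(s_c-1)k}\|V\|_2,\qquad
\|Qe^{\pm it|\nabla|}V\|_{L^2_tL^\infty_x\cG}\les2^{(s_c-\frac32)k}\|V\|_2 .
\]
\end{lemma}

\begin{proof}
By scaling, take $k=0$. Write $Q=\sum_\theta Q_\theta$, where
$\theta=1,\frac12,\frac14,\dots$ and $Q_\theta$ has the additional factor
$\chi(\omega'/\theta)$ in its symbol. Let $Z$ be a product of at most $m$
rotation vector fields in $\omega$. Since $\omega'$ is linear in $\omega$, the
symbol of $ZQ_\theta$ is $O(\theta^{-1-m})$, and it vanishes unless
$|\omega'|\le2\theta$.

For fixed $\eta$, the last condition confines $\omega$ to a set of measure
$O(\theta^{n-1})$. By the theorems of Plancherel and Fubini,
\[
\|ZQ_\theta V\|_{L^2_\omega L^2_x}\les\theta^{\frac{n-3}2-m}\|V\|_2 .
\]
For fixed $\omega$, it confines $\eta$ to a box of volume $O(\theta^{n-1})$. Let
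$(q_1,q_2)$ be $(\infty,2)$ or $(2,r)$. For each $\omega$ we apply Bernstein's
inequality from $L^{q_2}_x$ to $L^\infty_x$, followed by conservation of the
$L^2$ norm or by \eqref{free-str}. This gives
\[
\|ZQ_\theta e^{\pm it|\nabla|}V\|_{L^2_\omega L^{q_1}_tL^\infty_x}
\les\theta^{\frac{n-1}{q_2}+\frac{n-3}2-m}\|V\|_2 .
\]
Minkowski's inequality lets us move the $L^2_\omega$ norm to the inside, so
\[
\|Q_\theta e^{\pm it|\nabla|}V\|_{L^{q_1}_tL^\infty_xH^m_\omega}
\les\theta^{\frac{n-1}{q_2}+\frac{n-3}2-m}\|V\|_2 .
\]
This extends from $m=0$ and $m=n$ to all real $m\in[0,n]$, by the inequality
$\|c\|_{H^m}\les\|c\|_{L^2}^{1-m/n}\|c\|_{H^n}^{m/n}$ and H\"older's inequality.
For $q_2=2$ and $m=\frac{n+1}2$ the power of $\theta$ is $\frac{n-5}2$. For
$q_2=r$ and $m=\frac n2-\frac14$ it is $\frac{n-1}r-\frac54$. Both are positive,
because $n\ge6$ and $r<4$, so we can sum in $\theta$.
\end{proof}

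Fix a sign $\pm$, which we suppress from the notation until Section
\ref{sec:accuracy}. Define real functions of $(t,x,\omega)$ by
\[
\Psi_k:=\omega\cdot\nabla QB_k\pm Q\partial_tB_k,\qquad
\beta_k:=\omega\cdot\nabla Q\partial_tB_k\pm\Delta QB_k,\qquad
\rho_k:=Q\Box B_k .
\]
They vanish for $k\ge0$. From $\partial_t^2B=\Delta B-\Box B$ and
$\Delta_{\omega^\perp}QB_k=\omega\cdot B_k$ we obtain
\begin{equation}\label{identities}
\partial_t\Psi_k=\beta_k\mp\rho_k,\qquad
\partial_t\beta_k=\Delta\Psi_k-\omega\cdot\nabla\rho_k,\qquad
\pm\beta_k=\omega\cdot\nabla\Psi_k+\omega\cdot B_k .
\end{equation}
Multiplication by $\omega_j$ is bounded on $\cH$ and on $\cG$. Thus
\eqref{B-small} and the first estimate of Lemma \ref{lem:Q} give
\begin{gather}
\|\Psi_k\|_{L^\infty_{t,x}\cH}\les\eps,\qquad
\|(\nabla\Psi_k,\beta_k)\|_{L^\infty_{t,x}\cH}\les2^k\eps,\label{psi1}\\
\sum_k\|(\rho_k,\nabla\rho_k)\|_{L^1_tL^\infty_x\cH}\les\eps .\label{psi2}
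\end{gather}
It is for \eqref{psi2} that we need the $\ell^1$ norm of $\Box B$. Next,
Duhamel's formula writes each derivative $\partial_\alpha B_k$ as a
superposition of divergence-free half-waves, cut off to time intervals, whose
$L^2$ norms have total
\[
\les\|\nabla_{t,x}B_k(0)\|_2+\|\Box B_k\|_{L^1L^2}\les2^{-(s_c-1)k}\eps .
\]
The second estimate of Lemma \ref{lem:Q} and Minkowski's inequality then give
\begin{equation}\label{psi3}
\|(\nabla\Psi_k,\beta_k)\|_{L^2_tL^\infty_x\cG}\les2^{k/2}\eps .
\end{equation}

Let $\Psi$, $\beta$ and $\rho$ be the sums over $k$. The series for $\Psi$
converges in $L^\infty_{t,x}\cH$, because Lemma \ref{lem:Q} also bounds its
$k$th term by $C2^{(s_c-1)k}\|B[\cdot]\|_{\bS^1}$. We use this fact only
qualitatively. Both $\Psi$ and $\beta$ are continuous in $t$ with values in
$L^\infty_x\cH$.

For $\xi\ne0$ and $\omega=\xi/|\xi|$, the distorted plane wave is
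\[
e_\xi(t,x):=e^{i\Psi(t,x,\omega)}e^{i(x\cdot\xi\pm t|\xi|)} .
\]
As its velocity we use $i(\beta\pm|\xi|)e_\xi$. This differs slightly from
$\partial_te_\xi$, and the choice spares us from ever differentiating $\Box B$
in time.

\begin{lemma}\label{lem:error}
We have
\[
\cL_B\big(e_\xi,\ i(\beta\pm|\xi|)e_\xi\big)
=\big(\mp i\rho,\ |\xi|\rho+\Omega\big)\,e_\xi,
\]
where $\Omega=\Omega(t,x,\omega)$ and
$\|(\rho,\Omega)\|_{L^1_tL^\infty_x\cG}\les\eps$.
\end{lemma}

\begin{proof}
The first identity in \eqref{identities} gives
$\partial_te_\xi=i(\beta\pm|\xi|\mp\rho)e_\xi$, and with it the first component.
Using also the second identity, we compute
\begin{align*}
\partial_t\big(i(\beta\pm|\xi|)e_\xi\big)
&=\big(i\Delta\Psi-i\omega\cdot\nabla\rho-(\beta\pm|\xi|)^2
   +(|\xi|\pm\beta)\rho\big)e_\xi,\\
(\Delta+2iB\cdot\nabla)e_\xi
&=\big(i\Delta\Psi-|\xi+\nabla\Psi|^2-2B\cdot(\xi+\nabla\Psi)\big)e_\xi .
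\end{align*}
In the difference, $i\Delta\Psi$ and $|\xi|^2$ cancel. The terms
$\mp2|\xi|\beta+2\xi\cdot\nabla\Psi+2\xi\cdot B$ add up to zero by the third
identity. What is left is $|\xi|\rho+\Omega$, with
\[
\Omega:=-i\omega\cdot\nabla\rho\pm\beta\rho-\beta^2+|\nabla\Psi|^2
+2B\cdot\nabla\Psi .
\]
Since $\cG$ is an algebra, the terms containing $\rho$ are controlled by
\eqref{psi1} and \eqref{psi2}, and the others by \eqref{psi3} and \eqref{B-str}.
\end{proof}

\section{Almost unitarity}\label{sec:unitary}

Let $\zeta\in C_c^\infty(\R^n\setminus\{0\})$ be real, and let $M_\zeta$ be the
Fourier multiplier with symbol $\zeta$. For an amplitude $c(t,x,\omega)$ define
\[
W^c(t)h(x):=(2\pi)^{-n}\int c(t,x,\omega)\,e_\xi(t,x)\,\zeta(\xi)\hat h(\xi)\,d\xi,
\]
and write $W(t)$ for the operator with $c=1$.

\begin{proposition}\label{prop:unitary}
For every $t\in I$ we have
$\|W(t)W(t)^*-M_\zeta^2\|_{L^2\to L^2}\les\eps^\delta$. In particular
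$\|W(t)\|_{L^2\to L^2}\les1$.
\end{proposition}

\begin{proof}
Fix $t$. We have $W(t)=Te^{\pm it|\nabla|}$, where $T$ is the pseudodifferential
operator with symbol $e^{i\Psi(x,\omega)}\zeta(\xi)$, so $W(t)W(t)^*=TT^*$. We
insert the pieces of the phase one at a time, starting from the highest
frequency. For $m\ge0$ let $\Psi^{(m)}:=\sum_{k>-m}\Psi_k$, and let $T_m$ have
symbol $e^{i\Psi^{(m)}}\zeta$. Thus $T_0=M_\zeta$, and by \eqref{psi1} and
\eqref{exp},
\[
\|e^{i\Psi^{(m)}}\|_{L^\infty_x\cH}\les e^{C\eps m}.
\]

The kernel of $T_m$ is $T_m(x,y)=\mu_x(x-y)$, where
$\hat\mu_x=e^{i\Psi^{(m)}(x,\omega)}\zeta$. By \eqref{kernel} and Cauchy-Schwarz,
\[
\Big(\int\jb{x-y}^{\frac14}|T_m(x,y)|\,|f(y)|\,dy\Big)^2
\les e^{C\eps m}\int\jb{x-y}^{-n-\frac12}|f(y)|^2\,dy .
\]
Integrating in $x$, we see that the positive kernel
$\jb{x-y}^{1/4}|T_m(x,y)|$ has operator norm $O(e^{C\eps m})$ on $L^2$. The same
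argument applied to $T-T_m$ shows that $T_m\to T$ in operator norm, since
$\Psi^{(m)}\to\Psi$ in $L^\infty_x\cH$.

Let $K_m(x,y)=\int T_m(x,z)\overline{T_m(y,z)}\,dz$ be the kernel of $T_mT_m^*$,
and let $R\ge1$. Because $\jb{x-y}\les\jb{x-z}\jb{y-z}$, the kernel
$\jb{x-y}^{1/4}|K_m(x,y)|$ also has operator norm $O(e^{C\eps m})$. So the part
of $K_{m+1}-K_m$ where $|x-y|>R$ has operator norm $O(R^{-1/4}e^{C\eps m})$.

Near the diagonal we use the formula
\[
K_m(x,y)=(2\pi)^{-n}\int e^{i(\Psi^{(m)}(x,\omega)-\Psi^{(m)}(y,\omega))}
e^{i(x-y)\cdot\xi}\,\zeta(\xi)^2\,d\xi .
\]
The phases are real, so \eqref{psi1} implies
\[
|K_{m+1}(x,y)-K_m(x,y)|
\les\sup_\omega|\Psi_{-m}(x,\omega)-\Psi_{-m}(y,\omega)|
\les\eps2^{-m}|x-y| .
\]
By Schur's test, the part of $K_{m+1}-K_m$ where $|x-y|\le R$ has operator norm
$O(\eps2^{-m}R^{n+1})$. We choose $R:=(\eps2^{-m})^{-1/(n+2)}$ and obtain
\[
\|T_{m+1}T_{m+1}^*-T_mT_m^*\|_{L^2\to L^2}\les(\eps2^{-m})^\delta e^{C\eps m}.
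\]
For small $\eps$ the sum of these bounds over $m\ge0$ is $O(\eps^\delta)$.
\end{proof}

Amplitudes with values in $\cG$ can now be inserted freely.

\begin{lemma}\label{lem:amp}
For every $t\in I$ we have
$\|W^c(t)h\|_2\les\|c(t)\|_{L^\infty_x\cG}\|h\|_2$.
\end{lemma}

\begin{proof}
Let $(Y_j)$ be an orthonormal basis of $\cG$. The sum $\sum_j|Y_j(\omega)|^2$ is
the squared norm of evaluation at $\omega$, so it is $O(1)$. Expand
$c(t,x,\omega)=\sum_jc_j(x)Y_j(\omega)$; for each $x$ the series converges
uniformly in $\omega$. Put $\hat h^{(j)}:=Y_j(\omega)\hat h$. Then
\[
|W^c(t)h(x)|^2=\Big|\sum_jc_j(x)\,W(t)h^{(j)}(x)\Big|^2
\le\|c(t,x)\|_\cG^2\sum_j|W(t)h^{(j)}(x)|^2 .
\]
Integrate in $x$, and use Proposition \ref{prop:unitary} together with
$\sum_j\|h^{(j)}\|_2^2\les\|h\|_2^2$.
\end{proof}

\section{Decay and Strichartz estimates}\label{sec:decay}

\begin{proposition}\label{prop:decay}
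For all $t,t'\in I$ we have
\begin{equation}\label{disp}
\|W(t)W(t')^*\|_{L^1\to L^\infty}\les\jb{t-t'}^{-\frac{n-1}2+C\eps}.
\end{equation}
Consequently $\|W(t)h\|_{L^2L^r}\les\|h\|_2$.
\end{proposition}

\begin{proof}
Fix two points $(t,x)$ and $(t',y)$, and put
\[
L:=2+|t-t'|+|x-y|,\qquad
\Theta(\omega):=\Psi(t,x,\omega)-\Psi(t',y,\omega).
\]
There are $O(\log L)$ indices $k<0$ with $2^kL\ge1$, and by \eqref{psi1} each
contributes $O(\eps)$ to $\|\Theta\|_\cH$. For the other indices we integrate
$\nabla\Psi_k$ and $\partial_t\Psi_k=\beta_k\mp\rho_k$ to get
\[
\|\Psi_k(t,x)-\Psi_k(t',y)\|_\cH\les\eps2^kL+\|\rho_k\|_{L^1_tL^\infty_x\cH}.
\]
By \eqref{psi2} these bounds add up to $O(\eps)$. Thus
$\|\Theta\|_\cH\les\eps\log L$. Define $\mu$ by $\hat\mu=e^{i\Theta}\zeta$. By
\eqref{exp}, \eqref{kernel} and Cauchy-Schwarz,
\begin{equation}\label{mu}
\int\jb z^{\frac14}|\mu(z)|\,dz\les L^\kappa,\qquad\kappa:=C\eps .
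\end{equation}

The kernel of $W(t)W(t')^*$ at the point $(x,y)$ equals
\[
(2\pi)^{-n}\int e^{i\Theta(\omega)}e^{i((x-y)\cdot\xi\pm(t-t')|\xi|)}
\zeta(\xi)^2\,d\xi=\int G_{t-t'}(x-y-z)\,\mu(z)\,dz,
\]
where $G$ is the free kernel in \eqref{free-decay}. We may assume
$\kappa\le\frac14$. Since $L\les\jb z\,(1+|t-t'|+|x-y-z|)$, the estimate
\eqref{free-decay} gives
\[
|G_{t-t'}(x-y-z)|\les L^{-\kappa}\jb z^{\frac14}\jb{t-t'}^{-\frac{n-1}2+\kappa}.
\]
Combined with \eqref{mu}, this proves \eqref{disp}.

Interpolating \eqref{disp} with the $L^2$ bound of Proposition
\ref{prop:unitary}, and recalling \eqref{exponents}, we obtain
\[
\|W(t)W(t')^*\|_{L^{r'}\to L^r}\les\jb{t-t'}^{-\frac{25}{24}+C\eps}.
\]
For small $\eps$ this is integrable in $t-t'$. By Young's inequality, the
operator $F\mapsto\int_IW(t)W(t')^*F(t')\,dt'$ is bounded from $L^2L^{r'}$ to
$L^2L^r$. The last assertion follows by the $TT^*$ argument.
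\end{proof}

\section{Accuracy of the parametrix}\label{sec:accuracy}

We can now prove Proposition \ref{prop:par}. Choose $\zeta$ supported in
$\frac14\le|\xi|\le4$ and equal to $1$ on $\frac12\le|\xi|\le2$, and restore the
sign $\pm$ to the notation. For $h\in L^2$ with Fourier support in
$\frac14\le|\xi|\le4$, define the pair
\[
\bW_\pm(t)h:=M_\zeta\Big(W_\pm(t)h,\ \
\pm iW_\pm(t)|\nabla|h+iW_\pm^{\beta_\pm}(t)h\Big).
\]
Apart from the factor $M_\zeta$, which enforces the Fourier support, this is a
superposition of the pairs in Lemma \ref{lem:error}. It is continuous in $t$
with values in $L^2$, by the continuity of $\Psi_\pm$ and $\beta_\pm$ and Lemma
\ref{lem:amp}.

\step{Size.}
By Lemma \ref{lem:amp}, \eqref{psi1} and \eqref{psi3},
\begin{equation}\label{beta-term}
\|W_\pm^{\beta_\pm}h\|_{L^\infty L^2}+\|W_\pm^{\beta_\pm}h\|_{L^2L^2}
\les\eps\|h\|_2 .
\end{equation}
The multiplier $M_\zeta$ is bounded on $L^2$, on $L^r$, and from $L^2$ to $L^r$.
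So Propositions \ref{prop:unitary} and \ref{prop:decay} give
\begin{equation}\label{size}
\|\bW_\pm h\|_{L^\infty L^2}+\|\bW_\pm h\|_{L^2L^r}\les\|h\|_2 .
\end{equation}

\step{The equation.}
We claim that
\begin{equation}\label{accuracy}
\|\cL_B\bW_\pm h\|_{L^1L^2}\les\eps\|h\|_2 .
\end{equation}
Put $u:=W_\pm h$. By Lemma \ref{lem:error},
\[
\cL_B\bW_\pm h=M_\zeta\Big(\mp iW_\pm^{\rho_\pm}h,\ \
W_\pm^{\rho_\pm}|\nabla|h+W_\pm^{\Omega_\pm}h\Big)
+\big(0,\ 2i[M_\zeta,B\cdot\nabla]u\big).
\]
The first term obeys the claimed bound by Lemmas \ref{lem:error} and
\ref{lem:amp}. For the second, let $\check\zeta$ be the convolution kernel of
$M_\zeta$. Since $\dv B=0$,
\[
[M_\zeta,B\cdot\nabla]u(x)
=\int\nabla\check\zeta(z)\cdot\big(B(x-z)-B(x)\big)\,u(x-z)\,dz .
\]
As $\|B(\cdot-z)-B\|_p\le|z|\,\|\nabla B\|_p$, the $L^1L^2$ norm of this
commutator is $O(\|\nabla B\|_{L^2L^p}\|u\|_{L^2L^r})$. By \eqref{B-str} and
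Proposition \ref{prop:decay}, this is $O(\eps\|h\|_2)$, and \eqref{accuracy}
follows.

\step{The data.}
For a pair $(f,g)$ with Fourier support in $\frac12\le|\xi|\le2$, put
$f_\pm:=\frac12(f\mp i|\nabla|^{-1}g)$. Then $f_++f_-=f$ and
$i|\nabla|(f_+-f_-)=g$. Define the approximate propagator
\[
\Lambda(t,t')(f,g):=\sum_\pm\bW_\pm(t)\,W_\pm(t')^*f_\pm .
\]
Proposition \ref{prop:unitary}, applied with the cutoffs $\zeta$ and
$|\xi|^{1/2}\zeta$, shows that
\[
W_\pm(t)W_\pm(t)^*=M_\zeta^2+O(\eps^\delta),\qquad
W_\pm(t)|\nabla|W_\pm(t)^*=M_\zeta^2|\nabla|+O(\eps^\delta)
\]
as operators on $L^2$. Since $M_\zeta f_\pm=f_\pm$, these identities and
\eqref{beta-term} give
\begin{equation}\label{data}
\|\Lambda(t,t)(f,g)-(f,g)\|_2\les\eps^\delta\|(f,g)\|_2
\qquad\text{for all }t\in I.
\end{equation}

\step{Conclusion.}
Given $\bff$ and $F$ as in Proposition \ref{prop:par}, set
\[
\bu(t):=\Lambda(t,0)\bff+\int_0^t\Lambda(t,t')F(t')\,dt' .
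\]
This has the required Fourier support. By \eqref{size} and Minkowski's
inequality, its norms in $L^\infty L^2$ and $L^2L^r$ are $O(K)$. By
\eqref{data}, $\|\bu(0)-\bff\|_2\les\eps^\delta K$. Finally, $\cL_B$ is
$\partial_t$ plus an operator that acts at fixed time, so
\[
\cL_B\bu-F=\big(\Lambda(t,t)-1\big)F(t)+\cL_B\Lambda(t,0)\bff
+\int_0^t\cL_B\Lambda(t,t')F(t')\,dt' .
\]
By \eqref{data}, \eqref{accuracy} and Fubini's theorem, the right-hand side has
norm $O(\eps^\delta K)$ in $L^1L^2$. Proposition \ref{prop:par} is proved, and
with it Proposition \ref{prop:cov} and Theorem \ref{main}. \qed

\end{document}
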